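\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}

\title{Normal forms and differential invariants of generic parabolic Monge--Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
All germs of smooth generic parabolic Monge--Amp\`ere equations (PMAs) are classified up to contact transformations. Each germ has a normal form, unique up to a one-parameter group of dilations, whose functional moduli satisfy no differential constraints. The algebra of relative differential invariants is generated, without any division, by five invariants and two derivations, and five is the least possible number. The symmetry algebra of a generic PMA has dimension at most six, with equality only for $u_{xx}-2u_yu_{xy}+u_y^2u_{yy}=y$. On an open dense set of jets a single projective curvature generates all scalar invariants. These results extend, and at one point correct, the solution of the equivalence problem by Catalano Ferraioli and Vinogradov.
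\end{abstract}

\noindent\emph{Keywords:} Monge--Amp\`ere equations, parabolic equations, contact equivalence, normal forms, differential invariants.

\section{Introduction}

The contact classification of Monge--Amp\`ere equations
\[
a_0(u_{xx}u_{yy}-u_{xy}^2)+a_1u_{xx}+a_2u_{xy}+a_3u_{yy}+a_4=0,\qquad a_i=a_i(x,y,u,u_x,u_y),
\]
is a problem that goes back to Lie. We consider the parabolic case, $a_2^2-4a_1a_3+4a_0a_4=0$. An analytic PMA is locally equivalent to a quasilinear one \cite{BG}, and so is a smooth PMA with a complete integral \cite{AMP}. These representatives are far from unique, so they do not decide whether two equations are equivalent.

For the class of \emph{generic} PMAs, recalled in section 2, that question was taken up by Catalano Ferraioli and Vinogradov \cite{CV}. They represent an equation by a projective curve bundle (PCB), a family of curves in projective $3$-spaces over a $4$-manifold. Their Theorems 4 and 5 assert that the projective invariants of these curves classify generic PMAs by the ``principle of $n$ invariants''. This criterion requires Wilczynski's invariant $\Theta_3$ to be nonzero and five scalar invariants to be independent. It therefore leaves out, for example, all equations with an infinitesimal symmetry and all equations whose curves are projectively equivalent to each other. It also describes neither the set of equivalence classes nor the whole algebra of invariants. The study of the remaining strata is posed as a problem at the end of \cite{CV}, and we know of no later solution.

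Our main result, Theorem \ref{main}, classifies all germs of generic PMAs in the $C^\infty$ category, with no additional hypothesis. Equivalence classes correspond bijectively to the orbits of weighted dilations in an explicit linear space of germs of functions. Two of these functions depend on five variables and twenty on fewer. The sharp bound on symmetries follows (Theorem \ref{sym}).

The normal form also determines the invariants. The algebra of relative invariants is a polynomial algebra whose generators can be counted exactly (Theorem \ref{free}). As a differential algebra it has a minimal system of five generators, of weights $2,2,3,3,4$ (Theorem \ref{five}). By comparison, the general finiteness theorems \cite{KL,KS} require removing a singular set or dividing by some invariants, and without division finite generation can fail \cite{KS}.

We then return to the invariants of \cite{CV}. The invariant $\gamma_3$, which occurs in both quintuples of \cite[Theorem 5]{CV}, is identically $-1$ (Proposition \ref{dual}), so that theorem does not hold as stated. Theorem \ref{one} supplies an independent quintuple and shows that one of its members generates all scalar invariants.

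The PCB model is taken from \cite{CV}. The plan of reading off moduli in coordinates defined by the flows of a canonical frame is that of Agrachev and Zelenko \cite{AZ}. They used it for control-affine systems, assuming analyticity in dimension five and higher. The point of the normalization chosen here is that it constrains only the brackets with one vector field of a frame. Because of this, both the reduction to normal form and the realization of arbitrary moduli need only ordinary differential equations.

Section 2 contains the preliminaries. A canonical frame is constructed in section 3 and the classification is proved in section 4. Section 5 treats differential invariants, and section 6 gives examples. The following conventions are in force.
\begin{itemize}
\item Everything is local and smooth. All constructions also preserve real analyticity.
\item $Z^k(\,\cdot\,)$ is the $k$-th Lie derivative along $Z$, and $\langle\dots\rangle$ is the span.
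\item The \emph{structure functions} of a frame $(Y_j)$ are defined by $[Y_j,Y_k]=\sum_l c_{jk}^lY_l$. We write $\p_j=\p/\p x_j$.
\item Statements of \cite{CV} are numbered as in its arXiv version.
\end{itemize}

\section{Preliminaries: Lagrangian distributions and frames}

By \cite[Theorem 1]{CV}, a PMA may be identified with a triple $(\cM,\cC,\cD)$, where $\cC$ is a contact distribution on a $5$-manifold $\cM$ and $\cD\subset\cC$ is Lagrangian. Suppose that $\cD_{(1)}=\cD+[\cD,\cD]$ has rank $3$. Its orthogonal complement in $\cC$ is a line field $\cR\subset\cD$, the \emph{directing distribution}. Write $\cR=\langle Z\rangle$ and $\cD=\langle Z,X\rangle$. The equation is \emph{generic} if $Z^2(X)$ is nowhere contained in $\cD_{(1)}$.

Call a pair of vector fields $(Z,X)$ on a $5$-manifold \emph{admissible} if
\[
Z,\quad X,\quad Z(X),\quad Z^2(X),\quad Z^3(X)
\]
is a frame and the $Z^3(X)$-component of $[X,Z(X)]$ vanishes nowhere. This is an open condition on the jet of the pair.

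\begin{lemma}\label{pairs}
Generic PMAs correspond naturally and bijectively to admissible pairs modulo the changes
\begin{equation}\label{gauge}
(Z,X)\mapsto(fZ,\ gX+hZ),\qquad fg\ne0 .
\end{equation}
The contact distribution is $\cC=\langle Z,X,Z(X),Z^2(X)\rangle$.
\end{lemma}

\begin{proof}
For a generic PMA, $Z$ is orthogonal to $Z(X)$. Hence $Z^2(X)\in\cC$, and the four listed fields span $\cC$. Since $Z$ is not orthogonal to all of $\cC$, we have $Z^3(X)\notin\cC$. Since $\cD_{(1)}$ cannot be isotropic, $[X,Z(X)]\notin\cC$.

Conversely, define $\cC$ by the stated formula and put $\omega(V,W)=[V,W]\bmod\cC$. Then $\omega(Z,X)=\omega(Z,Z(X))=0$, so the Pfaffian of $\omega$ is $\omega(Z,Z^2(X))\,\omega(X,Z(X))\neq0$. Thus $\cC$ is contact, and $\langle Z,X\rangle$ is a generic Lagrangian distribution directed by $Z$. Finally, $\cC=\cD_{(1)}+[\cR,\cD_{(1)}]$ is unchanged by (\ref{gauge}).
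\end{proof}

We need a version of the classical reconstruction of a frame from its structure functions. Let $Y_m,\dots,Y_n$ be a germ of a frame at a point $o$. For coordinates $x_m,\dots,x_n$ centred at $o$ put
\[
N_j=\{x_i=0\ \text{for all}\ i<j\},\qquad m\le j\le n .
\]
The coordinates are \emph{adapted} to the frame if $Y_j=\p_j$ at the points of $N_j$, for every $j$.

\begin{lemma}\label{frames}
\begin{enumerate}
\item A germ of a frame has exactly one system of adapted coordinates.
\item In these coordinates the frame is determined by the germs $c_{jk}^l|_{N_j}$, $j<k$, and these germs can be prescribed arbitrarily.
\item The Taylor coefficients of the frame at $o$ are universal polynomials in those of these germs. The latter are, up to factorials, iterated derivatives of the $c^l_{jk}$ along the frame at $o$.
\end{enumerate}
\end{lemma}

\begin{proof}
Coordinates are adapted if and only if they are given by
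\[
x\mapsto\exp(x_mY_m)\circ\dots\circ\exp(x_nY_n)(o).
\]
This proves (1) and the last sentence of (3).

Write $Y_k=\sum y_k^i\p_i$ and differentiate fields componentwise. On $N_j$ we have $\p_iY_j=0$ for $i\ge j$, and hence $\p_iY_j=[Y_i,Y_j]$ for $i<j$. Therefore
\begin{equation}\label{ident}
\p_jY_k=[Y_j,Y_k]+\sum_{i<j}y_k^i\,[Y_i,Y_j]\qquad\text{on }N_j,\quad k>j,
\end{equation}
that is,
\begin{equation}\label{ode}
\p_jY_k=\sum_l\Bigl(c_{jk}^l+\sum_{i<j}y_k^ic_{ij}^l\Bigr)Y_l\qquad\text{on }N_j,\quad k>j .
\end{equation}
Since $Y_l=\p_l$ on $N_j$ for $l\le j$, this is a closed system of ordinary differential equations in $x_j$. It involves only the listed germs, and its initial values are the values of the frame on $N_{j+1}$. On $N_n$ the frame is $(\p_l)$. Solving (\ref{ode}) for $j=n-1,\dots,m$ determines the frame and proves (3).

For arbitrary germs the same procedure produces a frame to which the coordinates are adapted. It satisfies both (\ref{ident}) and (\ref{ode}). Comparing them successively for $j=m,m+1,\dots$ shows that its structure functions have the prescribed restrictions.
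\end{proof}

In particular, frames with the same constant structure functions are locally diffeomorphic.

\section{Geometry of projective curve bundles}

\subsection{Osculating bases}

Fix a generic PMA and let $\pi:\cM\to N$ be the projection onto the local leaf space of $\cR$. The map $\theta\mapsto d\pi(\cD(\theta))$ identifies the fibre over $y\in N$ with a curve $\Gamma_y$ in the projective space of $T_yN$. These curves form the second PCB of \cite{CV}. The successive derivatives of $d\pi(X)$ along $Z$ are the vectors $d\pi(Z^k(X))$, so $\Gamma_y$ is nondegenerate.

\begin{definition}
A basis $b=(Y_2,Y_3,Y_4,Y_5)$ of $T_yN$ is \emph{osculating} at $\theta\in\Gamma_y$ if the curve is given near $\theta$ by
\begin{equation}\label{curve}
c(t)=Y_2+tY_3+\eta(t)Y_4+\zeta(t)Y_5,
\end{equation}
where $t=0$ at $\theta$, $\eta=t^2/2+O(t^6)$ and $\zeta=t^3/6+O(t^6)$.
\end{definition}

The curve $c_0(t)=\sum_{j=0}^3Y_{j+2}t^j/j!$ is then the classical osculating twisted cubic \cite{W}. The substitutions $c_0(t)\mapsto g(1+nt)^3c_0\bigl(at/(1+nt)\bigr)$, $ga\ne0$, preserve this cubic and its point $t=0$. They form a group $G$, which acts on osculating bases by
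\begin{equation}\label{group}
\begin{aligned}
\tilde Y_2&=gY_2,& \tilde Y_4&=g(a^2Y_4+4anY_3+6n^2Y_2),\\
\tilde Y_3&=g(aY_3+3nY_2),\quad& \tilde Y_5&=g(a^3Y_5+3a^2nY_4+6an^2Y_3+6n^3Y_2).
\end{aligned}
\end{equation}
We identify the velocity of a curve of bases of $T_yN$ with the endomorphism $A$ defined by $\dot Y_k=AY_k$.

\begin{lemma}\label{osc}
The osculating bases form a principal $G$-bundle $\cB\to\cM$. The tangent space at $b$ to the fibre of $\cB\to N$ is spanned by the Lie algebra of $G$ and an endomorphism $S$ such that
\[
SY_2=Y_3,\qquad SY_3=Y_4,\qquad SY_4\equiv Y_5,\quad SY_5\equiv0\pmod{Y_2,Y_3}.
\]
\end{lemma}

\begin{proof}
In the basis $d\pi(Z^k(X))$, $0\le k\le3$, the curve has the form (\ref{curve}) with
\[
\eta=t^2/2+\eta_3t^3+\eta_4t^4+\dots,\qquad \zeta=t^3/6+\zeta_4t^4+\zeta_5t^5+\dots .
\]
Two bases with this property differ by a triangular matrix with diagonal $(g,ga,ga^2,ga^3)$, so it remains to study unipotent changes. Let $w_0,\dots,w_3$ be the coordinates in the basis. Consider a change $w_i\mapsto w_i+\epsilon_iw_{i+d}+\dots$, where the omitted terms involve $w_j$ with $j>i+d$. It preserves $\eta$ modulo $t^{2+d}$ and $\zeta$ modulo $t^{3+d}$. Substitution gives the increments of the next coefficients:
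\[
\begin{array}{lll}
d=1:&\Delta\eta_3=\epsilon_0/2-\epsilon_1/2+\epsilon_2/6,\quad&\Delta\zeta_4=\epsilon_0/3-\epsilon_1/4,\\
d=2:&\Delta\eta_4=\epsilon_0/4-\epsilon_1/6,&\Delta\zeta_5=\epsilon_0/6-\epsilon_1/12,\\
d=3:&\Delta\eta_5=\epsilon_0/12.&
\end{array}
\]
The last two linear maps are invertible. The first is onto, and its kernel is spanned by $(3,4,3)$, which corresponds to $n$ in (\ref{group}). Hence these five coefficients can be removed, smoothly in $\theta$ and uniquely up to $G$.

Now let $b(\epsilon)$ be osculating at $t=\epsilon$, with $b(0)=b$ and velocity $A$. The parametrization (\ref{curve}) defined by $b(\epsilon)$ differs from $c$ by a factor and a reparametrization. Differentiating at $\epsilon=0$ gives
\[
Ac_0=v\,c_0+u\,c_0'+O(t^5),\qquad u(0)=1,
\]
for some functions $u(t),v(t)$. Let $S_0$ be the shift $Y_2\mapsto Y_3\mapsto Y_4\mapsto Y_5\mapsto0$, so that $S_0c_0=c_0'$. Then $A-S_0$ is triangular and preserves the cubic modulo $t^5$. By the first part of the proof, its diagonal and first superdiagonal are those of an element of the Lie algebra of $G$. Subtracting this element from $A$ gives $S$.
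\end{proof}

Thus every vector $A$ tangent to a fibre of $\cB\to N$ satisfies, for some numbers $g,s,r$,
\begin{equation}\label{A}
AY_2=gY_2+sY_3,\qquad AY_3\equiv sY_4,\quad AY_4\equiv rY_4+sY_5\pmod{Y_2,Y_3}.
\end{equation}
Its projection to $\cM$ is $s\,\p_t$.

\subsection{The canonical frame}

A local section $\sigma$ of $\cB\to N$ is a frame $Y_2,\dots,Y_5$ on $N$ which is osculating along a hypersurface of $\cM$. The parameter $t$ in (\ref{curve}) then identifies $\cM$ locally with $\R\times N$, and the equation is given by
\begin{equation}\label{pres}
Z=\p_t,\qquad X=Y_2+tY_3+\Bigl(\frac{t^2}2+t^6\varphi\Bigr)Y_4+\Bigl(\frac{t^3}6+t^6\psi\Bigr)Y_5,
\end{equation}
with functions $\varphi,\psi$ on $\R\times N$. Conversely, every presentation (\ref{pres}) of the equation comes from a unique section. The pair (\ref{pres}) is admissible at $t=0$ exactly when $c_{23}^5\ne0$.

Let $\sigma,\tilde\sigma$ be two sections with $\sigma(y)=\tilde\sigma(y)=b$. The vectors $A_j=d\tilde\sigma(Y_j)-d\sigma(Y_j)$ are vertical, and the Leibniz rule gives
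\begin{equation}\label{change}
[\tilde Y_2,\tilde Y_k]-[Y_2,Y_k]=A_2Y_k-A_kY_2\qquad\text{at }y.
\end{equation}
By (\ref{A}), the numbers
\[
\mu=c_{23}^5(y),\qquad \nu=c_{24}^5(y)-c_{23}^4(y)
\]
depend only on $b$. (When all curves are twisted cubics, they are components of the torsion of a $GL(2)$-structure, studied by Bryant \cite{B}.) The diagonal elements of $G$ send $(\mu,\nu)$ to $(ga^{-2}\mu,\,ga^{-1}\nu)$, and the unipotent ones send it to $(\mu,\,\nu+7n\mu)$. Since $\mu\neq0$,
\[
\cP=\{b\in\cB:\ \mu=1,\ \nu=0\}
\]
is a principal $\R^*$-bundle over $\cM$, with the action $\lambda b=(\lambda^2Y_2,\dots,\lambda^5Y_5)$.

Let $E_0=\mathrm{diag}(2,3,4,5)$ be the generator of this action. The fibres of $\cP\to N$ are two-dimensional. By (\ref{A}), the map $A\mapsto AY_2$ is an isomorphism of their tangent space onto $\langle Y_2,Y_3\rangle$. Define the vertical field $E_1$ by $E_1Y_2=Y_3$. Projecting $E_1(b)$ to $\cM$ identifies $\cP$, equivariantly, with the bundle of nonzero vectors of $\cR$.

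\begin{proposition}\label{conn}
There are unique vector fields $E_2,\dots,E_5$ on $\cP$, with $E_k(b)$ projecting to the vector $Y_k$ of $b$, such that for every section $\sigma$ of $\cP\to N$ and every point $y$:
\begin{enumerate}
\item $d_y\sigma(Y_2)=E_2$ if and only if $c_{23}^4(y)=c_{24}^4(y)=0$;
\item if (1) holds and $k\in\{3,4,5\}$, then $d_y\sigma(Y_k)=E_k$ if and only if $c_{2k}^2(y)=c_{2k}^3(y)=0$.
\end{enumerate}
The frame $E_0,\dots,E_5$ is preserved by contact equivalences, and $E_k(\lambda b)=\lambda^k\lambda_*E_k(b)$. In particular, $[E_0,E_k]=kE_k$.
\end{proposition}

\begin{proof}
In (\ref{change}) the $A_j$ are now arbitrary elements of $\langle E_0,E_1\rangle$. The term $A_kY_2$ has no $Y_4$-component. For $A_2=s_0E_0+s_1E_1$, the increments of $c_{23}^4$ and $c_{24}^4$ are $s_1$ and $4s_0+rs_1$, where $r$ is the number in (\ref{A}) for $E_1$. So the two equations in (1) single out one value of $d_y\sigma(Y_2)$.

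With this value fixed we have $A_2=0$, and the increment of $[Y_2,Y_k]$ is $-A_kY_2$. It runs bijectively over $\langle Y_2,Y_3\rangle$, which proves (2). The conditions are intrinsic and are preserved by $\sigma\mapsto\lambda\sigma$. Together with the definition of $E_1$ this gives the remaining assertions.
\end{proof}

The construction of $\cP$ and of this frame from an admissible pair uses only differentiation and rational operations with nonvanishing denominators.

\section{Classification of generic parabolic Monge--Amp\`ere equations}

Let $x_2,\dots,x_5$ be the standard coordinates on $\R^4$, and let $N_2=\R^4\supset N_3\supset N_4\supset N_5$ be as in section 2.

\begin{definition}
A \emph{normal form} is a germ (\ref{pres}) at $0\in\R\times\R^4$ such that the coordinates $x_2,\dots,x_5$ are adapted to the frame $Y_2,\dots,Y_5$ and
\begin{gather}
c_{23}^5=1,\qquad c_{23}^4=c_{24}^4=c_{24}^5=0\quad\text{on }\R^4,\label{n1}\\
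c_{2k}^2=c_{2k}^3=0\quad\text{on }N_k,\qquad k=3,4,5.\label{n2}
\end{gather}
Its \emph{moduli} are the following $22$ germs, where $2\le l\le 5$:
\[
\begin{array}{l|l|l}
\text{moduli}&\text{variables}&\text{condition}\\\hline
\varphi,\ \psi&t,x_2,x_3,x_4,x_5&\text{none}\\
c_{25}^4,\ c_{25}^5&x_2,x_3,x_4,x_5&\text{none}\\
c_{2k}^2,\ c_{2k}^3\quad(k=3,4,5)&x_2,x_3,x_4,x_5&\text{zero on }N_k\\
c_{34}^l|_{N_3},\ c_{35}^l|_{N_3}&x_3,x_4,x_5&\text{none}\\
c_{45}^l|_{N_4}&x_4,x_5&\text{none}
\end{array}
\]
The \emph{weights} of $\varphi$, $\psi$ and $c_{jk}^l$ are $4$, $3$ and $j+k-l$, respectively.
\end{definition}

Every modulus has weight at least $2$. Let $\mathfrak N$ be the linear space of all collections of germs described in the table. The group $\R^*$ acts on $\mathfrak N$, transforming a modulus $m$ of weight $w$ by
\begin{equation}\label{dil}
m\mapsto\lambda^w\,m(\lambda t,\lambda^2x_2,\lambda^3x_3,\lambda^4x_4,\lambda^5x_5).
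\end{equation}

\begin{theorem}\label{main}
\begin{enumerate}
\item Every element of $\mathfrak N$ is the collection of moduli of exactly one normal form, and this normal form is a generic PMA.
\item Let $\theta$ be any point of a generic PMA and let $Z_0\in\cR(\theta)$ be nonzero. There is exactly one pair consisting of a normal form and a germ of a contact equivalence onto it that sends $(\theta,Z_0)$ to $(0,\p_t)$.
\item Replacing $Z_0$ by $\lambda Z_0$ changes the moduli by (\ref{dil}).
\end{enumerate}
Consequently, the contact equivalence classes of germs of generic PMAs are in bijection with $\mathfrak N/\R^*$. This holds both in the smooth and in the real analytic category.
\end{theorem}

\begin{proof}
(1) The moduli and the constants (\ref{n1}) make up exactly $\varphi$, $\psi$ and the data of Lemma \ref{frames}(2). The resulting pair (\ref{pres}) is admissible because $c_{23}^5=1$.

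(2) An equivalence with a germ of the form (\ref{pres}) amounts to a section $\sigma$ of $\cB\to N$ together with coordinates on $N$. By the definition of $\cP$ and Proposition \ref{conn}(1), conditions (\ref{n1}) say that $\sigma$ takes values in $\cP$ and $d\sigma(Y_2)=E_2$ everywhere. By Proposition \ref{conn}(2), conditions (\ref{n2}) then say that $d\sigma(Y_k)=E_k$ on $N_k$. The condition on $Z_0$ says that $\sigma(0)$ is the point $b\in\cP$ corresponding to $Z_0$. In adapted coordinates we therefore have $\p_k\sigma=E_k$ on $N_k$ for $2\le k\le5$, which forces
\begin{equation}\label{sigma}
\sigma(x)=\exp(x_2E_2)\circ\exp(x_3E_3)\circ\exp(x_4E_4)\circ\exp(x_5E_5)(b).
\end{equation}
This formula determines both the section and the coordinates, so uniqueness follows.

For existence, define $\sigma$ by (\ref{sigma}). Its composition with $\cP\to N$ is a local diffeomorphism, since $E_2,\dots,E_5$ project to a basis. Thus the $x_k$ are coordinates on $N$ and $\sigma$ is a section. Projecting the equality $\p_k\sigma=E_k$ on $N_k$ shows that the coordinates are adapted. Conditions (\ref{n1}) and (\ref{n2}) follow from Proposition \ref{conn}.

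(3) The frame $\lambda^kY_k$, with the coordinates $\lambda^{-k}x_k$ and $\lambda^{-1}t$, gives a normal form of the same equation with distinguished vector $\lambda Z_0$. Its moduli are (\ref{dil}).
\end{proof}

Call a germ \emph{flat} if its moduli vanish. The corresponding frame is
\begin{equation}\label{heis}
Y_2=\p_2,\qquad Y_3=\p_3+x_2\p_5,\qquad Y_4=\p_4,\qquad Y_5=\p_5 .
\end{equation}
In this case $e_1=Z$ and $e_{k+2}=Z^k(X)$, $0\le k\le3$, span a Lie algebra whose only nonzero brackets are
\begin{equation}\label{m}
[e_1,e_2]=e_3,\qquad[e_1,e_3]=e_4,\qquad[e_1,e_4]=[e_2,e_3]=e_5 .
\end{equation}

\begin{theorem}\label{sym}
The flat germs are those equivalent to the equation
\begin{equation}\label{flat}
u_{xx}-2u_yu_{xy}+u_y^2u_{yy}=y,
\end{equation}
and their contact symmetry algebra has dimension $6$. For every other germ of a generic PMA, at most two automorphisms fix the base point, no nonzero infinitesimal symmetry vanishes there, and the symmetry algebra has dimension at most $5$.
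\end{theorem}

\begin{proof}
With $p=u_x$, $q=u_y$, the Lagrangian distribution of (\ref{flat}) is spanned by
\[
Z=\p_x-q\p_y+(p-q^2)\p_u+y\p_p,\qquad X=\p_q+q\p_p .
\]
Here $Z(X)=\p_y+q\p_u$, $Z^2(X)=-\p_p$ and $Z^3(X)=\p_u$. These five fields satisfy (\ref{m}), and the first four span the contact distribution. Hence (\ref{flat}) is flat at every point. A frame satisfying (\ref{m}) is locally a left-invariant frame on a Lie group. The right-invariant fields give five symmetries, and the dilations give a sixth.

By Theorem \ref{main}, an automorphism fixing $\theta$ is determined by the factor $\lambda$ by which it acts on $\cR(\theta)$, and $\lambda$ fixes the moduli. If $|\lambda|\ne1$, we may assume $|\lambda|<1$. Iterating (\ref{dil}) on a small box then shows that all moduli vanish, because their weights are positive.

An infinitesimal symmetry lifts to a field on $\cP$ commuting with the canonical frame, so it is determined by its value at one point $b$ over $\theta$. This bounds the dimension by $6$. If a nonzero symmetry vanishes at $\theta$, that value is a nonzero multiple of $E_0$. Its flow then contains automorphisms with $|\lambda|\ne1$, and the germ is flat.
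\end{proof}

\section{Differential invariants of generic parabolic Monge--Amp\`ere equations}

\subsection{Relative invariants}

A \emph{relative invariant of weight} $w\in\mathbb Z$ is a smooth function of a finite jet of $(Z,X)$ which is defined for all admissible pairs, is invariant under diffeomorphisms, and is multiplied by $f^w$ under (\ref{gauge}). On each equation it defines a function $I$ on $\cP$ with $I(\lambda b)=\lambda^wI(b)$. Relative invariants form a graded algebra $\cA=\bigoplus\cA_w$, on which $E_k$ acts as a derivation of degree $k$. Put $\cA_+=\bigoplus_{w>0}\cA_w$.

The Taylor coefficients of the moduli depend smoothly on finite jets of $(Z,X)$. By Theorem \ref{main}, the coefficient of $t^{i_1}x_2^{i_2}\cdots x_5^{i_5}$ in a modulus of weight $w$ is a relative invariant of weight $w+\sum ki_k$. We discard the coefficients that vanish by (\ref{n2}).

\begin{theorem}\label{free}
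The Taylor coefficients of the moduli freely generate the commutative algebra $\cA$. The number $d_w$ of these generators of weight $w$ is given by
\[
\sum_wd_wz^w=\frac{2z^2+2z^3+z^4-z^6-2z^7-2z^8+z^{11}+z^{12}+z^{13}-z^{15}}{(1-z)(1-z^2)(1-z^3)(1-z^4)(1-z^5)} .
\]
In particular $d_2=2$, $d_3=4$, $d_4=7$, while $\cA_0=\R$ and $\cA_w=0$ for $w=1$ and $w<0$.
\end{theorem}

\begin{proof}
An element $I\in\cA_w$ is determined by its values on normal forms at the origin. By Lemma \ref{frames}(3), there it is a smooth function of finitely many Taylor coefficients. By Theorem \ref{main}(1), these take arbitrary independent real values. The function is weighted homogeneous and all the variables have positive weights. Taylor's formula for $\lambda\to0$ shows that it is a polynomial.

Put $\Pi_j=\prod_{i=j}^5(1-z^i)$ and $h=1+z+z^2+z^3$. The five rows of the table of moduli contribute
\[
\frac{z^3+z^4}{\Pi_1}+\frac{z^2+z^3}{\Pi_2}+\sum_{k=3}^5(z^{k-1}+z^k)\Bigl(\frac1{\Pi_2}-\frac1{\Pi_k}\Bigr)+\frac{(z^2+z^3)h}{\Pi_3}+\frac{z^4h}{\Pi_4},
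\]
which is the stated fraction.
\end{proof}

To find differential generators we pass to the fields
\[
F_0=E_0,\quad F_1=E_1,\quad F_2=E_2,\quad F_{k+1}=[F_1,F_k]\qquad(k=2,3,4).
\]
The projection of $[E_1,V]$ to $N$ is the derivative along $E_1$ of the projection of $V$. So (\ref{A}) shows that $F_k-E_k$ is a combination of the $E_j$ with $j<k$. The coefficient of $E_j$ belongs to $\cA_{k-j}$, and hence vanishes for $j=k-1$. Thus $F_0,\dots,F_5$ is a frame. The coefficient of $F_l$ in $[F_j,F_k]$ belongs to $\cA_{j+k-l}$.

Let $\omega^2,\dots,\omega^5$ be the tautological forms on $\cP$, which give the coordinates in the basis $b$ of the projection of a vector to $N$. For a section tangent to $E_2,\dots,E_5$ at $b$ and $j,k\ge2$ we have $\omega^l([E_j,E_k])=-d\omega^l(E_j,E_k)=c_{jk}^l$ at $b$. By Proposition \ref{conn}, $[E_2,E_3]\equiv E_5$ and $[E_2,E_4]\equiv0$ modulo $E_0,E_1$. It follows that
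\begin{equation}\label{low}
[F_2,F_3]\equiv F_5,\qquad[F_2,F_4]\equiv0\pmod{F_0,F_1,F_2,F_3}.
\end{equation}
We can therefore define relative invariants $\alpha_w,\beta_w,\delta_w\in\cA_w$ by
\begin{equation}\label{str}
\begin{aligned}
[F_2,F_3]&=F_5+\alpha_2F_3+\alpha_3F_2+\alpha_4F_1+\alpha_5F_0,\\
[F_1,F_5]&=\beta_2F_4+\beta_3F_3+\beta_4F_2+\beta_5F_1+\beta_6F_0,\\
[F_3,F_4]&=\delta_2F_5+\delta_3F_4+\delta_4F_3+\delta_5F_2+\delta_6F_1+\delta_7F_0 .
\end{aligned}
\end{equation}
The identity $[F_2,F_4]=[F_1,[F_2,F_3]]$ and (\ref{low}) give $\alpha_2=-\beta_2$.

\begin{theorem}\label{five}
Every relative invariant is a polynomial in
\[
\beta_2,\quad\delta_2,\quad\alpha_3,\quad\beta_3,\quad\beta_4
\]
and their iterated derivatives along $E_1$ and $E_2$. No four elements of $\cA$ have this property.
\end{theorem}

\begin{proof}
We first show that every $I\in\cA_w$ is a polynomial in the structure functions of $(F_k)$ and their derivatives. Take adapted coordinates $x_0,\dots,x_5$ of this frame at $b$. The slice $x_0=0$ is a copy of $\cM$, and $F_1,F_2$ project along $F_0=\p_0$ to an admissible pair representing the equation. By Lemma \ref{frames}(3), any finite jet of this pair is a universal polynomial in a finite list $\xi$ of structure functions and their derivatives, all of positive weight. The value $\xi=0$ occurs for the flat equation, and admissibility is an open condition. Hence $I(b)=\Phi(\xi(b))$ for a universal function $\Phi$, smooth on an open set containing $0$. In the identity $\lambda^wI(b)=\Phi(\xi(\lambda b))$ let $\lambda\to0$. Taylor's formula shows that $I$ is the part of weight $w$ of the Taylor series of $\Phi$, evaluated at $\xi$.

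Put $J=\cA_+^2+E_1\cA+E_2\cA$. It contains $F_k\cA$ for all $k\ge1$, so the structure functions of positive weight span $\cA_+/J$. By induction on the weight, it suffices to prove that the five listed ones do.

Let $\mathfrak g$ be the Lie algebra (\ref{m}) extended by $e_0$, with $[e_0,e_k]=ke_k$, and let $T=\mathrm{ad}\,e_1$. Replace $F_l$ by $e_l$ in the expansion of $[F_j,F_k]$ and reduce the coefficients modulo $J$. The result is $[e_j,e_k]+\rho_{jk}$ with $\rho_{jk}\in(\cA_+/J)\otimes\mathfrak g$. We have $\rho_{0k}=\rho_{12}=\rho_{13}=\rho_{14}=0$, while $\alpha=\rho_{23}$, $\beta=\rho_{15}$ and $\delta=\rho_{34}$ are given by (\ref{str}). The Jacobi identities for the triples $123$, $124$, $134$, $135$ express the others:
\[
\rho_{24}=\beta+T\alpha,\qquad\rho_{25}=T\rho_{24}-\delta,\qquad\rho_{35}=T\delta,\qquad\rho_{45}=T^2\delta-[e_3,\beta].
\]
Those for the triples $125$, $234$, $145$ read
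\begin{align*}
0&=T\rho_{25}-\rho_{35}-[e_2,\beta]\\
&=(\alpha_3-2\delta_3)e_5+(\beta_4-2\delta_4)e_4+(\beta_5-2\delta_5)e_3+2\beta_6e_2+2\delta_7e_1,\\
0&=[e_2,\delta]-[e_3,\rho_{24}]+\rho_{45}+[e_4,\alpha]\\
&=(2\delta_4+2\beta_4-\alpha_4)e_5+(\delta_5+2\beta_5-5\alpha_5)e_4+(6\beta_6-\delta_6)e_3-2\delta_7e_2,\\
0&=T\rho_{45}-[e_4,\beta]=(\delta_5+2\beta_5)e_5+7\beta_6e_4 .
\end{align*}
So, modulo $J$, all coefficients of weight at least $5$ in (\ref{str}) vanish, and $\delta_3=\alpha_3/2$, $\delta_4=\beta_4/2$, $\alpha_4=3\beta_4$. Together with $\alpha_2=-\beta_2$ this proves the first assertion.

The derivations $E_1,E_2$ act on $\cA_+/\cA_+^2$, whose components of weights $1,2,3,4$ have dimensions $0,2,4,7$. Hence the components of $\cA_+/J$ of weights $2,3,4$ have dimensions at least $2$, $4-2$ and $7-4-2$. Thus $\dim\cA_+/J=5$. Any generating system, with its constant terms removed, must span this space.
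\end{proof}

\begin{corollary}
A germ of a generic PMA is equivalent to (\ref{flat}) if and only if the five invariants of Theorem \ref{five} vanish identically. Two analytic germs are equivalent if and only if these invariants and all their iterated $E_1,E_2$-derivatives agree at some points $b,b'$ over the base points.
\end{corollary}

\begin{proof}
The invariants vanish identically exactly when the frame $(F_k)$ has the structure constants of $\mathfrak g$, as it does for (\ref{flat}). A diffeomorphism matching two such frames descends to an equivalence of the equations. In the second assertion, Theorem \ref{five} shows that the condition means equality of the Taylor series of the moduli, and Theorem \ref{main} applies.
\end{proof}

\subsection{Projective invariants}

Let $U$ be a contact form. It can be scaled so that
\begin{equation}\label{wil}
Z^4(U)+6P_2Z^2(U)+4P_3Z(U)+P_4U=0 .
\end{equation}
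With primes denoting derivatives along $Z$, Wilczynski's relative invariants of weights $3$, $4$ and $8$ are \cite{W,CV}
\begin{gather*}
\Theta_3=P_3-\tfrac32P_2',\qquad\Theta_4=P_4-2P_3'+\tfrac65P_2''-\tfrac{81}{25}P_2^2,\\
\Theta_{3\cdot1}=6\Theta_3\Theta_3''-7(\Theta_3')^2-\tfrac{108}5P_2\Theta_3^2 .
\end{gather*}
The field $X$, taken modulo $Z$ and suitably scaled, satisfies an equation of the same form with coefficients $Q_i$. The same formulas then define $\Lambda_3,\Lambda_4,\Lambda_{3\cdot1}$. The scalar invariants used in \cite[Theorem 5]{CV} are
\[
\kappa_1=\frac{\Theta_4}{\Theta_3^{4/3}},\quad\kappa_2=\frac{\Theta_{3\cdot1}}{\Theta_3^{8/3}},\quad\tau_1=\frac{\Lambda_4}{\Lambda_3^{4/3}},\quad\tau_2=\frac{\Lambda_{3\cdot1}}{\Lambda_3^{8/3}},\quad\gamma_3=\frac{\Lambda_3}{\Theta_3},
\]
and derivatives of $\gamma_3$. However, the curves traced by $U$ and $X$ are projectively dual, so their equations are adjoint. This has the following consequence.

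\begin{proposition}\label{dual}
For every generic PMA, $\Lambda_3=-\Theta_3$, $\Lambda_4=\Theta_4$ and $\Lambda_{3\cdot1}=\Theta_{3\cdot1}$. Hence $\gamma_3=-1$, $\tau_1=\kappa_1$ and $\tau_2=\kappa_2$ wherever these are defined.
\end{proposition}

\begin{proof}
The forms $Z^l(U)$, $0\le l\le3$, are a basis of the annihilator of $Z$. Let $v_k$ be the row of their values on $Z^k(X)$. Since $U$ vanishes on $X,Z(X),Z^2(X)$, we can scale $X$ so that $v_0=(0,0,0,1)$. The Leibniz rule and (\ref{wil}) give
\begin{gather*}
v_1=(0,0,-1,0),\qquad v_2=(0,1,0,-6P_2),\qquad v_3=(-1,0,6P_2,4P_3-6P_2'),\\
v_4=(0,\ -6P_2,\ 12P_2'-4P_3,\ 4P_3'-6P_2''+36P_2^2-P_4).
\end{gather*}
Thus $v_4+6Q_2v_2+4Q_3v_1+Q_4v_0=0$ with
\[
Q_2=P_2,\qquad Q_3=3P_2'-P_3,\qquad Q_4=P_4-4P_3'+6P_2'' .
\]
Substitution gives the result.
\end{proof}

Project $F_1,F_2$ to $\cM$ from a section of $\cP\to\cM$ tangent to $E_1$. By (\ref{str}), the resulting pair satisfies $Z^4(X)\equiv\beta_2Z^2(X)+\beta_3Z(X)+\beta_4X$ modulo $Z$. Proposition \ref{dual} then gives
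\[
\Theta_3=\tfrac14(\beta_3-E_1\beta_2),\qquad\Theta_4=-\beta_4+\tfrac12E_1\beta_3-\tfrac15E_1^2\beta_2-\tfrac9{100}\beta_2^2 .
\]
So $\beta_3,\beta_4$ may be replaced by $\Theta_3,\Theta_4$ in Theorem \ref{five}. Exactly three generators have to be added to the two projective ones.

Where $\Theta_3\ne0$, the equation $\Theta_3=1$ defines a section of $\cP\to\cM$. Let $\nabla_1,\nabla_2$ be the projections of $E_1,E_2$ from this section. They are invariant vector fields on $\cM$, and $\nabla_1=\Theta_3^{-1/3}Z$. The functions $K_i=\nabla_1^i\kappa_1$ are projective invariants of the individual curves of the PCB.

\begin{theorem}\label{one}
There is a nonzero relative invariant $\Delta$ such that $K_0,\dots,K_4$ are functionally independent wherever $\Theta_3\Delta\ne0$. On this open dense set of jets, every scalar differential invariant is a function of $\kappa_1$ and finitely many of its iterated derivatives along $\nabla_1,\nabla_2$.
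\end{theorem}

\begin{proof}
On $\cP$ we have $K_i=(\Theta_3^{-1/3}E_1)^i\kappa_1$. So $\det(E_jK_i)$, $1\le j\le5$, $0\le i\le4$, is a relative invariant $\Delta$ divided by a power of $\Theta_3^{1/3}$. To see that $\Delta\ne0$, take the frame (\ref{heis}) and any function $\kappa(t,x)$. Define $X(t,x)\in T_x\R^4$ by
\begin{equation}\label{ex}
\p_t^4X=4\,\p_tX-\kappa X,\qquad\p_t^jX|_{t=0}=Y_{j+2}\quad(0\le j\le3).
\end{equation}
The pair $(\p_t,X)$ is admissible near the origin and has $Q_2=0$, $Q_3=-1$, $Q_4=\kappa$. By Proposition \ref{dual}, $\Theta_3=1$, $\kappa_1=\kappa$ and $\nabla_1=\p_t$. For
\[
\kappa=x_2+x_3t+x_4t^2+x_5t^3+t^5
\]
the differentials $dK_i$ at the origin are $dx_2$, $dx_3$, $2dx_4$, $6dx_5$, $120\,dt$. Hence $\Delta\ne0$. Density follows because $\Theta_3\Delta$ is a nonzero rational function of the jet.

For the second assertion we use the standard commutator argument (see, e.g., \cite{O}). The pair $(\nabla_1,\nabla_2)$ is admissible, so the fields $\nabla_{k+1}=[\nabla_1,\nabla_k]$, $k=2,3,4$, complete it to a frame. Its structure functions $C^l_{jk}$ solve the nondegenerate linear system
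\[
\sum_lC_{jk}^l\nabla_lK_i=[\nabla_j,\nabla_k]K_i,\qquad0\le i\le4 .
\]
Hence they are rational functions of the $\nabla_1,\nabla_2$-derivatives of $\kappa_1$. By Lemma \ref{frames}(3), so are all Taylor coefficients of $\nabla_1,\nabla_2$ in the adapted coordinates of this frame. Every scalar differential invariant is a function of finitely many of these coefficients.
\end{proof}

\section{Examples}

The first two examples and equation (\ref{flat}) show that the symmetry algebra of a generic PMA can have any dimension from $0$ to $6$. The third shows how much the projective invariants can miss.

\begin{example}
In (\ref{ex}) take $\kappa=t^5+\sum_{j=2}^mx_jt^{j-2}$, where $1\le m\le5$. The germ at the origin is not flat, since $\Theta_3=1$, and $m$ of the invariants $K_i$ are independent there. By Theorem \ref{sym}, the symmetry algebra has dimension at most $5-m$. This bound is attained by $\p_{m+1},\dots,\p_5$ if $m\ge2$, and by $\p_2+x_3\p_5,\p_3,\p_4,\p_5$ if $m=1$.
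\end{example}

\begin{example}
Replace the second relation in (\ref{m}) by $[e_1,e_3]=e_4+e_2$. The result is again a Lie algebra, because $\mathrm{ad}\,e_1$ is still a derivation of $\langle e_2,\dots,e_5\rangle$. The left-invariant pair $(Z,X)=(e_1,e_2)$ on its group is admissible and satisfies $Z^4(X)=Z^2(X)$. Thus $\Theta_3=0$ and $\Theta_4=-9/100$. The equation is homogeneous and not flat, so its symmetry algebra has dimension exactly $5$.
\end{example}

\begin{example}
In a normal form with $\varphi=\psi=0$ all curves $\Gamma_y$ are twisted cubics. Then $\Theta_3=\Theta_4=0$, and none of the scalar invariants of \cite{CV} is defined. The other twenty moduli remain arbitrary, and Theorem \ref{main} classifies these equations by them.
\end{example}

\section{Concluding remarks}

Theorem \ref{main} needs no assumption on the rank of the invariants. It applies equally at points where $\Theta_3$ vanishes or where the number of independent invariants jumps, and it distinguishes smooth germs with the same Taylor series. The hypothesis that the equation be generic cannot be dropped from a classification with finite-dimensional residual freedom: the heat equation, which is special in the terminology of \cite{CV}, has an infinite-dimensional symmetry algebra. Special PMAs, and points where an equation passes from one class to another, are not classified here.

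\end{document}
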